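# Real spectra of one-dimensional Dirac and Schrödinger operators with imaginary potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the massive one-dimensional Dirac operator with potential $iV$. Here $V$ is a polynomial of odd degree with real leading coefficient and only imaginary zeros, or a real odd entire function that is a limit of such polynomials. We prove that the spectrum is real for every mass. For $V(x)=x^3$, this is the relativistic form of the Bessis–Zinn-Justin conjecture. The non-relativistic limit shows that $-\partial_x^2+iV$ has real spectrum for the same potentials, which extends the theorems of Dorey–Dunning–Tateo and Shin on $ix^3$ to an infinite-dimensional class. The massless limit recovers de Bruijn's theorem on real zeros of Fourier transforms. It also shows that $V(x)=\operatorname{sgn}(x)|x|^\gamma$, $\gamma>1$, gives a real spectrum for all masses only when $\gamma$ is an odd integer.

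## 1. Introduction

This paper concerns the Dirac operator in $L^2(\mathbb R,\mathbb C^2)$

$$
H=\begin{pmatrix} m&-i\partial_x\\ -i\partial_x&-m\end{pmatrix}+iV(x)I_2,\qquad m>0, \tag{1.1}
$$

with $V(x)\to\pm\infty$ as $x\to\pm\infty$, the model case being $V(x)=x^3$. Arnal, Nguyen Duc and Siegl [1] constructed a realization of $H$ with compact resolvent and determined the size of the resolvent near the imaginary axis. They showed that the spectrum is empty for $V(x)=x$. They also showed that it is infinite if $V$ tends to $+\infty$ at both ends, regularly and like a superlinear power or faster. For $V(x)=x^3$, the eigenvalues appear in [1] only in a numerical plot.

Our aim is to locate these eigenvalues. If $V$ is real and odd, then $H$ is $\mathcal{PT}$-symmetric, so its spectrum is invariant under complex conjugation. The question is whether the spectrum is real.

For the Schrödinger operator

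$$
L=-\partial_x^2+iV(x) \tag{1.2}
$$

this question has a long history. Bessis and Zinn-Justin conjectured that the answer is positive for $V(x)=x^3$, and the computations of Bender and Boettcher [2] made the problem widely known. The conjecture was proved by Dorey, Dunning and Tateo [6] and by Shin [11]. See [7] for an exposition and [10] for a recent approach through cross-ratios.

These proofs use relations between solutions that decay in different Stokes sectors. On the real line, they cover the cubics $i\alpha x^3+\beta x^2+i\gamma x$ with $\alpha\neq0$ and $\alpha\gamma\ge0$ [11]. An argument that relies on homogeneity covers the monomials $ix^{2k+1}$ [12]. For general $\mathcal{PT}$-symmetric polynomial potentials, all but finitely many eigenvalues are real [13]. Non-real ones do occur, already for $V(x)=x^3+\alpha x$ with $\alpha$ sufficiently negative [5]. We know of no earlier non-perturbative criterion for reality of the whole spectrum on the real line that applies to inhomogeneous polynomials of arbitrary degree. Nor do we know of a reality theorem for (1.1) with $V(x)=x^3$.

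We show that a single condition suffices for both operators: *all zeros of $V$ lie on the imaginary axis*. More precisely, under Assumption 2.1,

$$
\sigma(H)\subset(-\infty,-m]\cup[m,\infty),\qquad \sigma(L)\subset[0,\infty); \tag{1.3}
$$

see Theorems 2.2 and 2.4. The admissible potentials include transcendental ones such as $x\cosh x$ and $xe^{x^2}$. The proof is independent of those just cited, so it also gives a new proof for $ix^3$.

The model for our argument is de Bruijn's proof [4] that the Fourier transform of $e^{-2F}$, $F'=V$, has only real zeros for real potentials of this class. That transform satisfies a differential equation. One side of the equation shrinks the strip containing the zeros, while the other side leaves the strip unchanged. We obtain an equation of the same kind from an *eigenfunction* of $H$.

Let $2V(x)=\prod_{j=1}^n(x-ia_j)$ with $a_j\in\mathbb R$, and let $H\psi=\lambda\psi$. A complex version of the light-cone gauge removes the potential from one of the two Dirac equations. As a result, the Fourier transform $\varphi$ of $e^{-F+i\lambda x}(\psi_1-\psi_2)$ satisfies the scalar equation

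$$
\prod_{j=1}^n(\partial_\eta-a_j)\,\varphi(\eta)=\pm\frac{\eta^2-2\lambda\eta+m^2}{\eta-2\lambda}\,\varphi(\eta). \tag{1.4}
$$

By symmetry we may take $\operatorname{Im}\lambda\le0$, so that the pole is not in the upper half-plane.

A saddle point analysis shows that the zeros of $\varphi$ approach the real axis at infinity, even if $\lambda$ is not real. By a Gauss–Lucas argument, the operator on the left of (1.4) lowers the highest non-real zero, whereas the factor on the right keeps it. Hence neither side vanishes in the upper half-plane. In particular, $\eta^2-2\lambda\eta+m^2$ has no root there, and this forces $\lambda\in\mathbb R$ and $|\lambda|\geq m$.

Section 2 contains the statements. Section 3 introduces a characteristic function for $H$, and Section 4 treats polynomial potentials. Entire potentials and the limits $m\to0$ and $m\to\infty$ are handled in Section 5. Appendix A lists the classical results that we quote.

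### 1.1. Notation

We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $t_+=\max\{t,0\}$. The relation $a\lesssim b$ means $a\le Cb$ with a constant independent of the relevant variables, and $a\approx b$ means $a\lesssim b\lesssim a$. We set

$$
F(x)=\int_0^xV(t)\,dt,\qquad \widehat h(\eta)=\int_{\mathbb R}h(x)e^{-i\eta x}\,dx .
$$

For an entire function $h$, we put $h^\sharp(x)=\overline{h(-\bar x)}$. The order of vanishing of $h$ at $z$ is denoted by $\operatorname{ord}_z h$.

## 2. Summary of main results

### 2.1. Potentials and operators

**Assumption 2.1.** The function $V$ is of one of the following two types.

(a) For some odd $n\ge3$, $\nu>0$ and $a_1,\dots,a_n\in\mathbb R$,
$$V(x)=\nu\prod_{j=1}^n(x-ia_j).$$

(b) $V$ is not linear and
$$V(x)=\nu x^{2k+1}e^{\kappa x^2}\prod_j\Big(1+\frac{x^2}{a_j^2}\Big).$$
Here $\nu>0$, $k\in\mathbb N_0$ and $\kappa\ge0$. The sequence $(a_j)$ of positive numbers may be empty, finite or infinite, and $\sum_j a_j^{-2}<\infty$.

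The case $\nu<0$ reduces to $\nu>0$ by the reflection $x\mapsto-x$. Potentials of type (b) are real on $\mathbb R$. For type (a), $iV$ may have an even real part of lower degree. Both types satisfy, with $\gamma=3$, the condition

$$
\operatorname{sgn}(x)\operatorname{Re}V(x)\ge c_0|x|^\gamma-C_0,\quad x\in\mathbb R,\qquad\text{where }c_0>0,\ \gamma>1. \tag{2.1}
$$

Moreover, $|V'|\lesssim|V|\log|V|$ for large $|x|$. For type (b), this follows from $t/(1+t)\le\log(1+t)$.

We take $\operatorname{Dom}(H)=H^1(\mathbb R,\mathbb C^2)\cap\operatorname{Dom}(VI_2)$ and $\operatorname{Dom}(L)=H^2(\mathbb R)\cap\operatorname{Dom}(V)$. For real $V$, [1, Thm. 2.1] shows that $H$ has compact resolvent and that $C_c^\infty$ is a core of $H^*$. Thus the eigenfunctions of $H$ are exactly the non-trivial $L^2$-solutions of $H\psi=\lambda\psi$. For type (a), $V-\nu x^n$ is a relatively compact perturbation, so $H-\lambda$ is Fredholm of index zero. The Schrödinger operators considered below have compact resolvent by [8]. In every case, therefore, the spectrum consists of eigenvalues.

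### 2.2. Dirac operators

**Theorem 2.2.** *Let $m>0$ and let $V$ satisfy Assumption 2.1.*

*(i) We have $\sigma(H)\subset(-\infty,-m]\cup[m,\infty)$.*

*(ii) If $V$ is of type (b), then $\sigma(H)$ is infinite and symmetric about $0$.*

*(iii) Let $V$ be a polynomial of type (b), with degree $n$ and leading coefficient $\nu_0$. List the positive eigenvalues as $\lambda_1\le\lambda_2\le\dots$, each repeated according to its order as a zero of the characteristic function (3.5). Then*

$$
\lambda_j=\left(\frac{\pi(n+1)\,\nu_0^{1/n}}{2n\cos\frac{\pi}{2n}}\;j\right)^{\frac n{n+1}}(1+o(1)),\qquad j\to\infty. \tag{2.2}
$$

Part (i) is proved in Section 4 for type (a). The remaining claims are proved in Sub-section 5.1.

**Remark 2.3.** Theorem 2.2 cannot be explained by similarity to a self-adjoint operator. For polynomials of type (b), [1, Cor. 2.9] gives $\|(H-ib)^{-1}\|\to1/m$ as $b\to+\infty$. Such a similarity would force this norm to be $\mathcal O(1/b)$.

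### 2.3. Schrödinger operators

**Theorem 2.4.** *Let either $q=iV$ with $V$ satisfying Assumption 2.1, or*
$$q(x)=\nu\prod_{j=1}^n(x-ia_j)\quad\text{with } n\ge2 \text{ even},\ \nu>0,\ a_j\in\mathbb R.$$
*Then the spectrum of $-\partial_x^2+q$ in $L^2(\mathbb R)$ is contained in $[0,\infty)$.*

The proof is given in Sub-section 5.3. In particular, the theorem covers $q(x)=U(ix)$ for every real polynomial $U$ of degree at least two with only real zeros, unless $\operatorname{Re}q$ has a negative leading term of full degree.

**Example 2.5.** Both $H$ and $L$ have real spectrum, for every $m>0$ and every positive coupling constant, in the following cases.

1. $V(x)=x^{2k+1}$ with $k\ge1$.
2. $iV(x)=i\alpha x^3+\beta x^2+i\gamma x$ with $\alpha\ne0$ and $\beta^2+4\alpha\gamma\ge0$. For $L$, this contains the cubic case of [11].
3. $V(x)=x^5+\alpha x^3+\beta x$ with $\alpha,\beta\ge0$ and $\alpha^2\ge4\beta$.
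4. $V(x)=\sinh^{2k+1}(x)\cosh^\ell(x)$ with $k,\ell\in\mathbb N_0$, as well as $V(x)=x\cosh x$ and $V(x)=xe^{x^2}$.

### 2.4. The massless limit

The next result gives a necessary condition for reality.

**Proposition 2.6.** *Let $V\in C^1(\mathbb R,\mathbb R)$ satisfy (2.1) and $|V'|=o(V^2)$ at infinity. Then every zero of*

$$
\lambda\mapsto\int_{\mathbb R}e^{-2F(x)-2i\lambda x}\,dx \tag{2.3}
$$

*is a limit of eigenvalues of $H$ as $m\to0+$.*

Thus Theorem 2.2 contains de Bruijn's theorem that (2.3) has only real zeros for $V$ of type (b). It also settles the question of reality for all masses for the odd power potentials.

**Corollary 2.7.** *Let $V(x)=\operatorname{sgn}(x)|x|^\gamma$ with $\gamma>1$. The spectrum of $H$ is real for every $m>0$ if and only if $\gamma$ is an odd integer.*

Both statements are proved in Sub-section 5.2. We do not claim that Assumption 2.1 is necessary in general, and we do not address algebraic simplicity of the eigenvalues.

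## 3. The characteristic function – proofs

In this section $V:\mathbb R\to\mathbb C$ is any continuous function satisfying (2.1). Put $W=V+i\lambda$ and $F_\lambda(x)=F(x)+i\lambda x$. The equation $H\psi=\lambda\psi$ reads

$$
\psi_1'=(W+im)\psi_2,\qquad \psi_2'=(W-im)\psi_1. \tag{3.1}
$$

In the variables $u=\psi_1-\psi_2$ and $v=i(\psi_1+\psi_2)$, it becomes

$$
u'=-Wu+mv,\qquad v'=Wv+mu. \tag{3.2}
$$

For $\pm x\ge0$, let $J_\pm(x)$ be the half-line between $x$ and $\pm\infty$. Consider the equations

$$
A_\pm(x)=1+m^2\int_{J_\pm(x)}B_\pm(y)\,dy,\qquad
B_\pm(x)=\int_{J_\pm(x)}e^{-2(F_\lambda(y)-F_\lambda(x))}A_\pm(y)\,dy. \tag{3.3}
$$

By (2.1), locally uniformly in $\lambda$,

$$
k_\pm(x):=\int_{J_\pm(x)}\big|e^{-2(F_\lambda(y)-F_\lambda(x))}\big|\,dy\lesssim\langle x\rangle^{-\gamma}.
$$

By induction, the $j$-th term in the iteration series for $A_\pm(x)$ is bounded by $\frac1{j!}\big(|m|^2\int_{J_\pm(x)}k_\pm\big)^j$. Hence (3.3) has bounded solutions, entire in $(\lambda,m)$, and $A_\pm(x)\to1$ as $x\to\pm\infty$. Differentiation shows that

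$$
(u_\pm,v_\pm)=e^{-F_\lambda}(A_\pm,\mp mB_\pm) \tag{3.4}
$$

solve (3.2). We extend these solutions to $\mathbb R$. Their Wronskian $u_+v_--v_+u_-$ is constant and equals $mD(\lambda,m)$, where

$$
D(\lambda,m):=A_+(0)B_-(0)+A_-(0)B_+(0). \tag{3.5}
$$

**Lemma 3.1.** *The entire function $D$ has the following properties.*

*(i) For $m>0$, the system (3.2) has a non-trivial $L^2$-solution if and only if $D(\lambda,m)=0$. Every such solution is a multiple of both solutions in (3.4).*

*(ii) $D(\cdot,0)$ is the function (2.3).*

*(iii) Suppose that $V_N\to V$ locally uniformly and that all $V_N$ satisfy (2.1) with the same constants. Then $D_N\to D$ locally uniformly.*

*(iv) For fixed $m>0$,*

$$
\log|D(\lambda,m)|\le2\int_{\mathbb R}\big(\operatorname{sgn}(x)(\operatorname{Im}\lambda-\operatorname{Re}V(x))\big)_+dx+C\langle\lambda\rangle^{1/\gamma}. \tag{3.6}
$$

*In particular, $D(\cdot,m)$ has order at most $1+1/\gamma$.*

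*(v) If $V$ is real and odd and $m>0$, then $D(\cdot,m)$ is even and*

$$
D(it,m)\ge\int_{\mathbb R}e^{2(tx-F(x))}\,dx,\qquad t\in\mathbb R. \tag{3.7}
$$

*Proof.* (i) The solutions (3.4) are square integrable near $\pm\infty$, respectively. The Wronskian of two solutions that are square integrable on a half-line is both constant and integrable there, so it vanishes. This proves the claim.

(ii) For $m=0$, we have $A_\pm=1$.

(iii) The kernels in (3.3) have a majorant that depends only on the constants in (2.1) and on a bound for $|\lambda|$. Dominated convergence in the iteration series gives pointwise convergence with locally uniform bounds. Vitali's theorem completes the proof.

(iv) Choose $x_1=C_1\langle\lambda\rangle^{1/\gamma}\ge1$ such that $\operatorname{Re}W(x)\ge c_0x^\gamma/2$ for $x\ge x_1$. Then $k_+(x)\le 1/(c_0x^\gamma)$ for $x\ge x_1$. So $A_+(x_1)$ and $B_+(x_1)$ are bounded independently of $\lambda$. Gronwall's inequality for
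$$A_+'=-m^2B_+,\qquad B_+'=2WB_+-A_+,$$
applied from $x_1$ down to $0$, gives

$$
\log\big(|A_+(0)|+|B_+(0)|\big)\le2\int_0^{x_1}(-\operatorname{Re}W)_+\,dx+Cx_1 .
$$

The negative half-line is treated in the same way, and (3.6) follows.

(v) Since $F_{-\lambda}(-x)=F_\lambda(x)$, the substitution $(x,\lambda)\mapsto(-x,-\lambda)$ interchanges the two systems in (3.3). Hence $D$ is even in $\lambda$. For $\lambda=it$, all kernels are positive. Thus $A_\pm\ge1$, which yields (3.7). ∎

## 4. Polynomial potentials – proofs

In this section we prove Theorem 2.2 (i) for $V$ of type (a). A dilation of $x$ preserves this type and multiplies $m$ and $\lambda$ by a common positive factor. We may therefore assume that

$$
2V(x)=\prod_{j=1}^n(x-ia_j).
$$

Since $n$ is odd, we have

$$
V^\sharp=-V,\qquad F^\sharp=F. \tag{4.1}
$$

Solutions of (3.2) are entire in $x$. By (4.1), if $(u,v)$ solves (3.2), then $(u^\sharp,-v^\sharp)$ solves it with $\bar\lambda$ in place of $\lambda$. So the set of eigenvalues is invariant under complex conjugation.

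We fix an eigenvalue $\lambda$ and a corresponding non-trivial $L^2$-solution $(u,v)$. The proof has four steps. We derive (1.4), find the asymptotics of the Fourier transform, prove a Gauss–Lucas lemma, and combine the three.

### 4.1. Step 1: a scalar equation in momentum space

Set

$$
f=e^{-F+i\lambda x}u,\qquad g=e^{-F+i\lambda x}v .
$$

Then (3.2) becomes

$$
f'=-2Vf+mg,\qquad g'=2i\lambda g+mf. \tag{4.2}
$$

Define

$$
\theta_0=\frac{\pi}{2n-1},\qquad S_\pm=\{x\in\mathbb C:|\arg(\pm x)|\le\theta_0\}.
$$

Note that $\frac{\pi}{2n}<\theta_0<\frac{\pi}{2(n-1)}<\frac{3\pi}{2n+2}$.

**Lemma 4.1.** *There are constants $c_\pm\ne0$ such that*

$$
e^{2F(x)}f(x)\to c_\pm\quad\text{as }|x|\to\infty,\text{ uniformly in }S_\pm. \tag{4.3}
$$

*Moreover,*

$$
\log|f(x)|\le\frac{(-\operatorname{Re}x^{n+1})_+}{n+1}+C\langle x\rangle^n,\qquad x\in\mathbb C. \tag{4.4}
$$

*The function $f^\sharp$ has the same two properties.*

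*Proof.* By (3.2), $u''=Pu$ with $P=W^2-W'+m^2$. By Lemma 3.1 (i), $u$ is non-trivial and tends to $0$ at $+\infty$. At infinity,

$$
P^{1/2}=W-\frac{W'}{2W}+\mathcal O(|x|^{-n}),\qquad P^{-1/4}=W^{-1/2}(1+o(1)).
$$

Since $n>1$, formula (A.1) gives $u=e^{-F_\lambda}(c_++o(1))$ in $S_+$. This is (4.3) in $S_+$. The function $f^\sharp$ arises in the same way from $(u^\sharp,-v^\sharp)$ and $\bar\lambda$. Applying the result to it gives (4.3) in $S_-$.

Along a ray $x=re^{i\theta}$, the system (4.2) implies

$$
\frac{d}{dr}\log\sqrt{|f|^2+|g|^2}\le\big(-\operatorname{Re}(2e^{i\theta}V)\big)_++2|\lambda|+m\le r^n\big(-\cos(n+1)\theta\big)_++C\langle r\rangle^{n-1}.
$$

Integration in $r$ gives (4.4). Both properties are invariant under $f\mapsto f^\sharp$, by (4.1). ∎

By (3.4), $f$ and $g$ are $\mathcal O(e^{-c|x|^{n+1}})$ on $\mathbb R$ for some $c>0$. Their Fourier transforms are therefore entire, and (4.2) gives

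$$
i(\eta-2\lambda)\widehat g=m\widehat f,\qquad \widehat{2Vf}=-i\eta\widehat f+m\widehat g .
$$

Define

$$
\varphi_0=\widehat f,\qquad \varphi_k=\varphi_{k-1}'-a_k\varphi_{k-1},\quad k=1,\dots,n. \tag{4.5}
$$

Then $\varphi_k=\widehat{p_kf}$ with $p_k(x)=(-i)^k\prod_{j\le k}(x-ia_j)$. In particular, $\varphi_n=(-i)^n\widehat{2Vf}$. Eliminating $\widehat g$, we obtain

$$
\varphi_n=(-i)^{n+1}K\varphi_0,\qquad K(\eta)=\frac{\eta^2-2\lambda\eta+m^2}{\eta-2\lambda}. \tag{4.6}
$$

### 4.2. Step 2: asymptotics of the Fourier transform

For large $\eta$ with $\operatorname{Im}\eta\ge0$, write

$$
-i\eta=R^ne^{i\omega},\quad R>0,\quad|\omega|\le\frac\pi2,\qquad \Phi(x)=-2F(x)-i\eta x .
$$

Since $\Phi'(x)=-2V(x)-i\eta$, the function $\Phi$ has a critical point $x_\eta=R(e^{i\omega/n}+o(1))$, uniformly in $\omega$.

**Proposition 4.2.** *Let $f$ be an entire function satisfying (4.3) and (4.4). Let $p$ be a non-zero polynomial of degree $d$, and let $\delta>0$. Then*

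$$
|\widehat{pf}(\eta)|\approx R^{\,d-\frac{n-1}2}\,\big|e^{\Phi(x_\eta)}\big|,\qquad \eta\to\infty,\quad\operatorname{Im}\eta\ge\delta. \tag{4.7}
$$

*Proof.* Put $M=p(x_\eta)R^{(1-n)/2}e^{\Phi(x_\eta)}$. By compactness, it suffices to consider a sequence $\eta\to\infty$ with $\operatorname{Im}\eta\ge\delta$ and $\omega\to\omega_0$, and to show that $\widehat{pf}(\eta)/M$ has a finite non-zero limit.

Write $e^{i\omega_0/n}=t_*+ib$, and set

$$
G(t)=-\frac{\operatorname{Re}(t+ib)^{n+1}}{n+1},\qquad t\in\mathbb R .
$$

We first show that

$$
G(t)_++t\cos\omega_0<G(t_*)+t_*\cos\omega_0\qquad\text{for }|t|\le|b|\cot\theta_0. \tag{4.8}
$$

If $b=0$, this reads $0<n/(n+1)$. So let $b\ne0$, and put $t_0=|b|\cot\frac\pi{2n}$. Then $|b|\cot\theta_0<t_0\le t_*$.

The function $G$ is even and tends to $-\infty$ at infinity. Let $\alpha=\arg(t+i|b|)\in(0,\pi)$. The critical points of $G$ are given by $\cos n\alpha=0$, and at these points

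$$
G(t)=\frac{|b|^{n+1}\sin n\alpha}{(n+1)\sin^n\alpha}.
$$

Hence the maximum of $G$ is positive and is attained only at $\pm t_0$. Since $\cos\omega_0\ge0$, the left side of (4.8) is strictly smaller than $G(t_0)+t_0\cos\omega_0$.

On $[t_0,\infty)$, we have $G''(t)=-n\operatorname{Re}(t+ib)^{n-1}<0$. Also $G'(t_*)=-\cos\omega_0$. So $G(t)+t\cos\omega_0$ attains its maximum over $[t_0,\infty)$ at $t_*$, and (4.8) follows.

By continuity, we can fix $t_1\in(|b|\cot\theta_0,t_*)$ such that the inequality in (4.8) holds for all $|t|\le t_1$.

By (4.3), $f$ decays faster than any exponential in every horizontal strip. We may therefore integrate over the horizontal line through $x_\eta$. We parametrize it by $x=R(t+ib_\eta)$, where $b_\eta\to b$, and split it into three parts.

(i) *The part $|t|\le t_1$.* By (4.4), uniformly on this segment,

$$
\log|p(x)f(x)e^{-i\eta x}|\le R^{n+1}\big(G(t)_++t\cos\omega_0-b\sin\omega_0+o(1)\big).
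$$

On the other hand,

$$
\operatorname{Re}\Phi(x_\eta)=R^{n+1}\big(G(t_*)+t_*\cos\omega_0-b\sin\omega_0+o(1)\big).
$$

By the choice of $t_1$, this part contributes $o(|M|)$.

(ii) *The part $t\ge t_1$.* For large $R$, this half-line lies in $S_+$ and contains $x_\eta$, and $|x|\ge t_1R$ on it. Since $(n-1)\theta_0<\pi/2$, we have there

$$
\operatorname{Re}\Phi''(x)=-n\operatorname{Re}x^{n-1}+\mathcal O(|x|^{n-2})\le-2c_1R^{n-1}
$$

for some $c_1>0$. Substitute $x=x_\eta+R^{(1-n)/2}\tau$ with $\tau\in\mathbb R$. Taylor's formula gives

$$
\big|e^{\Phi(x)-\Phi(x_\eta)}\big|\le e^{-c_1\tau^2}. \tag{4.9}
$$

For fixed $\tau$, it also gives $\Phi(x)-\Phi(x_\eta)\to-\frac n2e^{i(n-1)\omega_0/n}\tau^2$.

Further, $p(x)/p(x_\eta)\to1$ and $|p(x)/p(x_\eta)|\lesssim\langle\tau\rangle^d$. By (4.3), the function $e^{2F}f$ is bounded on the half-line and tends to $c_+$. By dominated convergence, the contribution of this part divided by $M$ tends to

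$$
c_+\int_{\mathbb R}\exp\Big(-\frac n2e^{i(n-1)\omega_0/n}\tau^2\Big)\,d\tau\ne0 .
$$

(iii) *The part $t\le-t_1$.* This is the image of the previous half-line under $x\mapsto-\bar x$. It lies in $S_-$, so $|f|\lesssim|e^{-2F}|$ on it. For $x$ on the previous half-line, (4.1) gives the exact identity

$$
\big|e^{\Phi(-\bar x)}\big|=e^{-2\operatorname{Im}\eta\,\operatorname{Re}x}\,\big|e^{\Phi(x)}\big|,
$$

and the right side is at most $e^{-2\delta t_1R}|e^{\Phi(x)}|$. Together with (4.9), this shows that the third part contributes $\mathcal O(e^{-2\delta t_1R}|M|)=o(|M|)$. ∎

Let $\mathcal C$ be the class of entire functions $\varphi\not\equiv0$ with the following three properties:

- the order of $\varphi$ is less than $2$;
- $\varphi$ has infinitely many zeros $\eta_j$ (listed with multiplicity), and $\operatorname{Im}\eta_j\to0$;
- $|\varphi(it)|\approx|\varphi(-it)|$ as $t\to+\infty$.

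**Corollary 4.3.** *The functions $\varphi_0,\dots,\varphi_n$ in (4.5) belong to $\mathcal C$.*

*Proof.* The decay of $f$ on $\mathbb R$ shows that $\varphi_k=\widehat{p_kf}$ has order at most $1+1/n$. The Fourier transform of $p_k^\sharp f^\sharp$ is $\overline{\varphi_k(\bar\eta)}$. By Lemma 4.1, the estimate (4.7) therefore holds for both $|\varphi_k(\eta)|$ and $|\varphi_k(\bar\eta)|$, with the same right side.

This gives the third property. It also shows that, for each $\delta>0$, only finitely many zeros satisfy $|\operatorname{Im}\eta|\ge\delta$.

Finally, (4.7) gives $\log|\varphi_k(it)|=\frac n{n+1}t^{1+1/n}(1+o(1))$ as $t\to+\infty$. So the order is exactly $1+1/n$. This is not an integer, and hence there are infinitely many zeros. ∎

### 4.3. Step 3: a Gauss–Lucas lemma

**Lemma 4.4.** *Let $\varphi\in\mathcal C$, $a\in\mathbb R$ and $\Delta>0$. Suppose that $\varphi$ has no zeros with $\operatorname{Im}\eta>\Delta$. If $\eta_*$ is a zero of $\varphi'-a\varphi$ with $\operatorname{Im}\eta_*\ge\Delta$, then*

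$$
\operatorname{ord}_{\eta_*}\varphi=\operatorname{ord}_{\eta_*}(\varphi'-a\varphi)+1 .
$$

*In particular, $\varphi'-a\varphi$ has no zeros with $\operatorname{Im}\eta>\Delta$.*

*Proof.* Write $\eta_j=\alpha_j+i\beta_j$. Since the order is less than $2$, we have $\sum_{\eta_j\neq0}|\eta_j|^{-2}<\infty$, and Hadamard's factorization has genus at most one. The $\beta_j$ are bounded, so $\sum_{\eta_j\ne0}|\operatorname{Im}\eta_j^{-1}|<\infty$. Taking the imaginary part of the logarithmic derivative of the factorization, we find a constant $\varkappa\in\mathbb R$ such that

$$
\operatorname{Im}\frac{\varphi'(\eta)}{\varphi(\eta)}=\varkappa-\sum_j\frac{\operatorname{Im}\eta-\beta_j}{|\eta-\eta_j|^2}. \tag{4.10}
$$

For large $t$, this gives

$$
\frac d{dt}\log\left|\frac{\varphi(it)}{\varphi(-it)}\right|=-2\varkappa+\sum_j\left(\frac{t-\beta_j}{\alpha_j^2+(t-\beta_j)^2}-\frac{t+\beta_j}{\alpha_j^2+(t+\beta_j)^2}\right).
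$$

By the mean value theorem, the $j$-th term is $\mathcal O((\alpha_j^2+t^2)^{-1})$, uniformly in $j$. So the sum tends to $0$ as $t\to+\infty$. The logarithm on the left stays bounded, and therefore $\varkappa=0$.

Now let $\operatorname{Im}\eta\ge\Delta$ and $\varphi(\eta)\ne0$. All terms of the sum in (4.10) are non-negative. Some are positive, since $\beta_j\to0$. Hence $\varphi'(\eta)/\varphi(\eta)$ is not real, and $\varphi'(\eta)-a\varphi(\eta)\neq0$.

It follows that $\varphi(\eta_*)=0$. At a zero of $\varphi$, the operator $\partial_\eta-a$ lowers the order of vanishing by exactly one. ∎

### 4.4. Step 4: locating the eigenvalue

*Proof of Theorem 2.2 (i) for type (a).* By the conjugation symmetry, we may assume that $\operatorname{Im}\lambda\le0$. Then $K$ in (4.6) is holomorphic in the open upper half-plane. Consequently,

$$
\operatorname{ord}_\eta\varphi_n\ge\operatorname{ord}_\eta\varphi_0,\qquad\operatorname{Im}\eta>0. \tag{4.11}
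$$

Suppose that $\varphi_n$ has a zero in the open upper half-plane. Since $\varphi_n\in\mathcal C$, it has a zero $\eta_*$ with maximal imaginary part $\Delta>0$. By (4.11), $\varphi_0$ has no zeros with $\operatorname{Im}\eta>\Delta$. By Corollary 4.3 and Lemma 4.4, the same holds for $\varphi_1,\dots,\varphi_{n-1}$.

We now apply Lemma 4.4 at $\eta_*$ to $\varphi_{n-1},\dots,\varphi_0$ in turn. This gives

$$
\operatorname{ord}_{\eta_*}\varphi_0=\operatorname{ord}_{\eta_*}\varphi_n+n,
$$

which contradicts (4.11).

Thus $\varphi_n$ has no zeros in the open upper half-plane, and by (4.6) neither has $\eta^2-2\lambda\eta+m^2$. The two roots $\eta_\pm$ of this polynomial have product $m^2>0$. So they are either both real or lie in opposite half-planes. Hence they are real, and

$$
\lambda=\frac12\Big(\eta_++\frac{m^2}{\eta_+}\Big)\in(-\infty,-m]\cup[m,\infty).\qquad∎
$$

## 5. Entire potentials and limits in the mass – proofs

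### 5.1. Potentials of type (b)

*Proof of the remaining claims of Theorem 2.2.* (i) For $V$ of type (b), put

$$
V_N(x)=\nu x^{2k+1}\Big(1+\frac{\kappa x^2}N\Big)^N\prod_{j\le N}\Big(1+\frac{x^2}{a_j^2}\Big).
$$

These polynomials are of type (a) and converge to $V$ locally uniformly. Their coefficients are non-negative. Since $V$ is not linear, there are $c>0$ and an odd $\ell\ge3$, independent of $N$, such that $V_N(x)\ge cx^\ell$ for $x\ge0$. So (2.1) holds uniformly in $N$.

By Lemma 3.1, $D_N(\cdot,m)\to D(\cdot,m)$ locally uniformly, and the limit is not identically zero by (3.7). By Section 4, all zeros of $D_N(\cdot,m)$ lie in $(-\infty,-m]\cup[m,\infty)$. Hurwitz's theorem gives the same for $D(\cdot,m)$.

(ii) The function $D(\cdot,m)$ is even and of order less than $2$. By (3.7), $t^{-1}\log D(it,m)\to\infty$ as $t\to+\infty$, so it is not of exponential type. By Hadamard's theorem, it has infinitely many zeros.

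(iii) For $t>0$, the integral term in (3.6) at $\lambda=it$ equals $2\max_x(tx-F(x))$. In (3.7), we restrict the integral to the unit interval to the left of the maximum point. The two bounds together give, as $t\to+\infty$,

$$
\log D(it,m)=2\max_x\big(tx-F(x)\big)+\mathcal O(t)=\frac{2n}{n+1}\,\nu_0^{-1/n}\,t^{1+1/n}(1+o(1)).
$$

By (i) and Hadamard's theorem in the variable $\lambda^2$, we have $D(it,m)=D(0,m)\prod_j(1+t^2/\lambda_j^2)$. Valiron's theorem (Appendix A.2), with $\sigma=\frac{n+1}{2n}$, yields

$$
\#\{j:\lambda_j\le r\}=\frac{2n\cos\frac\pi{2n}}{\pi(n+1)}\,\nu_0^{-1/n}\,r^{1+1/n}(1+o(1)),\qquad r\to\infty .
$$

This is equivalent to (2.2). ∎

### 5.2. The limit $m\to0$

*Proof of Proposition 2.6.* The function $D(\cdot,m)$ converges locally uniformly to (2.3), which is not identically zero. The claim follows from Hurwitz's theorem and Lemma 3.1 (i). ∎

*Proof of Corollary 2.7.* If $\gamma$ is an odd integer, Theorem 2.2 applies. Otherwise, $2F(x)=\frac{2}{\gamma+1}|x|^{\gamma+1}$, and $\gamma+1$ is not an even integer. By Pólya's theorem (Appendix A.2), the function (2.3) has non-real zeros. By Proposition 2.6, $H$ has non-real eigenvalues for all sufficiently small $m$. ∎

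### 5.3. The non-relativistic limit

We begin with an approximation lemma in the spirit of Weyl's theory of limit points.

**Lemma 5.1.** *Let $q$ be as in Theorem 2.4, and let $E_0$ be an eigenvalue of $-\partial_x^2+q$. The following holds for every sufficiently large disc $\mathbb D=\{|E|<\rho\}$. Consider systems*

$$
\phi'=\alpha_k(x,E)\chi,\qquad\chi'=\beta_k(x,E)\phi,
$$

*whose coefficients are continuous, are holomorphic in $E$, and satisfy $\alpha_k\to1$ and $\beta_k\to q-E$ locally uniformly on $\mathbb R\times\mathbb D$. Suppose that they have solutions $(\phi_k^\pm,\chi_k^\pm)$, holomorphic in $E$ and non-trivial for each $E\in\mathbb D$, such that*

$$
-\operatorname{Re}\big(\omega_\pm\chi_k^\pm\overline{\phi_k^\pm}\big)(\pm X)\ge\int_{\pm x\ge X}|\phi_k^\pm|^2\,dx. \tag{5.1}
$$

*Here $X>0$ and $|\omega_\pm|=1$ are independent of $k$ and $E$. Then, along a subsequence, $E_0$ is a limit of zeros of the Wronskians $w_k=\phi_k^+\chi_k^--\chi_k^+\phi_k^-$.*

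*Proof.* We first find a point $E_1$ for which $-y''+qy=E_1y$ has no non-trivial $L^2$-solution. Let $\Theta(x)=1-i\max\{-1,\min\{x,1\}\}$. For each admissible $q$, there is a constant $C$ with $\operatorname{Re}(\Theta q)\ge-C$.

Let $y\in L^2$ solve the equation with $E_1$ real. Let $\zeta\in C_c^\infty(\mathbb R,[0,1])$ satisfy $|\zeta'|\le1$. We multiply the equation by $\zeta^2\Theta\bar y$, integrate by parts and take real parts. This gives

$$
\|\zeta y'\|^2+(-E_1-C)\|\zeta y\|^2\le4\|\zeta y'\|\,\|y\|\le\|\zeta y'\|^2+4\|y\|^2 .
$$

Letting $\zeta\to1$, we find $y=0$ for $E_1=-C-5$. We take $\mathbb D$ so large that it contains $E_0$ and $E_1$.

Next, we use the identity $|\phi-\omega\chi|^2=|\phi|^2+|\chi|^2-2\operatorname{Re}(\omega\chi\bar\phi)$. By (5.1), the value $(\phi_k^\pm-\omega_\pm\chi_k^\pm)(\pm X)$ does not vanish. We normalize it to be $1$, which preserves both the holomorphy and the zeros of $w_k$. Then

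$$
|\phi_k^\pm(\pm X)|^2+|\chi_k^\pm(\pm X)|^2+2\int_{\pm x\ge X}|\phi_k^\pm|^2\,dx\le1 .
$$

By Montel's theorem, the data at $\pm X$ converge locally uniformly in $E$ along a subsequence. Hence the solutions converge locally uniformly to pairs $(\phi^\pm,(\phi^\pm)')$, where $\phi^\pm$ are non-trivial solutions of $-\phi''+q\phi=E\phi$. By Fatou's lemma, $\phi^\pm$ is square integrable near $\pm\infty$. The functions $w_k$ converge locally uniformly to the Wronskian $w$ of $\phi^+$ and $\phi^-$. By the choice of $E_1$, we have $w(E_1)\ne0$.

Finally, let $y\in H^1(\mathbb R)$ be an eigenfunction for $E_0$, and take $E=E_0$. The Wronskian of $y$ and $\phi^+$ is a constant $w_+$, and

$$
w_+=(y\phi^+)'-2y'\phi^+ .
$$

Since $y'\phi^+$ is integrable near $+\infty$, we get $y\phi^+=w_+x+\mathcal O(1)$ there. Since $y\phi^+$ is integrable as well, $w_+=0$. The same argument applies to $\phi^-$. Hence $w(E_0)=0$, and Hurwitz's theorem completes the proof. ∎

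*Proof of Theorem 2.4.* Let $E_0$ be an eigenvalue, and fix $\mathbb D$ as in Lemma 5.1.

(i) *The case $q=iV$.* For $c>0$, consider (3.1) with potential $V/c$, mass $c/2$ and spectral parameter $\lambda=c/2+E/c$. In the variables $\phi=\psi_1$ and $\chi=ic\psi_2$, it reads

$$
\phi'=\big(1+c^{-2}(E-iV)\big)\chi,\qquad\chi'=(iV-E)\phi. \tag{5.2}
$$

The coefficients have the required limits as $c\to\infty$. Let $(\phi^\pm,\chi^\pm)$ be the solutions given by (3.4). They are entire in $E$ and decay at $\pm\infty$. From (5.2),

$$
\big(\operatorname{Im}(\chi\bar\phi)\big)'=(\operatorname{Re}V-\operatorname{Im}E)\big(|\phi|^2+c^{-2}|\chi|^2\big).
$$

Choose $X$ such that $\operatorname{sgn}(x)\operatorname{Re}V(x)\ge\rho+1$ for $|x|\ge X$. Integration over $\pm x\ge X$ gives (5.1) with $\omega_\pm=-i$.

The potential $V/c$ satisfies Assumption 2.1. By Theorem 2.2 (i), the zeros of the Wronskian therefore lie in $(-\infty,-c^2]\cup[0,\infty)$. Letting $c\to\infty$ and applying Lemma 5.1, we obtain $E_0\in[0,\infty)$.

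(ii) *The case of even degree.* For $\varepsilon>0$, put

$$
q_\varepsilon=(1+i\varepsilon x)\,q=iV_\varepsilon,\qquad V_\varepsilon=\varepsilon\,(x-i/\varepsilon)\,q .
$$

The polynomial $V_\varepsilon$ is of type (a). So by part (i), all eigenvalues of $-\partial_x^2+q_\varepsilon$ are non-negative.

Let $\phi^\pm$ be the solutions of $-\phi''+q_\varepsilon\phi=E\phi$ that decay at $\pm\infty$, as in Appendix A.1, and put $\chi^\pm=(\phi^\pm)'$. Choose $X$ such that $|\arg q|\le\pi/8$ and $|q|\cos(3\pi/8)\ge\rho+1$ for $|x|\ge X$. Then, for $\pm x\ge X$ and all $\varepsilon>0$,

$$
\big(\operatorname{Re}(e^{\mp i\pi/4}\phi'\bar\phi)\big)'=\tfrac1{\sqrt2}|\phi'|^2+\operatorname{Re}\big(e^{\mp i\pi/4}(q_\varepsilon-E)\big)|\phi|^2\ge|\phi|^2 .
$$

Integration gives (5.1) with $\omega_\pm=\pm e^{\mp i\pi/4}$. Letting $\varepsilon\to0$ and applying Lemma 5.1, we again obtain $E_0\in[0,\infty)$. ∎

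## Appendix A. Classical results

### A.1. Subdominant solutions

We use the following facts from [14, Chap. 2].

Let $P$ be a polynomial of degree $2n$ with positive leading coefficient. Every non-trivial solution of $y''=Py$ that tends to $0$ as $x\to+\infty$ satisfies

$$
y(x)=P(x)^{-1/4}\exp\Big(-\int_{x_0}^xP(t)^{1/2}\,dt\Big)(c+o(1)),\qquad |x|\to\infty, \tag{A.1}
$$

with some $c\neq0$, uniformly in closed subsectors of $|\arg x|<\frac{3\pi}{2n+2}$. Here $x_0>0$ is large, and the roots are the branches that are asymptotically positive on the positive half-line.

Let $q$ be a polynomial of degree at least three whose leading coefficient is not real. Then $-y''+qy=Ey$ has solutions $y^\pm(x,E)$ that are entire in $E$ and non-trivial for every $E$. Together with their derivatives, they decay faster than any exponential as $x\to\pm\infty$.

### A.2. Entire functions

*Valiron's theorem* [3, Chap. 4]. Let $h(z)=\prod_j(1+z/\mu_j)$ with $\mu_j>0$, and let $0<\sigma<1$. If $\log h(r)=Ar^\sigma(1+o(1))$ as $r\to+\infty$, with $A>0$, then
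$$\#\{j:\mu_j\le r\}=\frac{A\sin\pi\sigma}{\pi}\,r^\sigma(1+o(1)).$$

*Pólya's theorem* [9]. If $\alpha>1$ is not an even integer, then $z\mapsto\int_0^\infty e^{-t^\alpha}\cos(zt)\,dt$ has infinitely many non-real zeros.
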